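\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

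\begin{document}

\begin{center}
{\Large \textbf{Curves with Rational Curvatures, Stokes Matrices,
and the Classification of Realizations of Frobenius Manifolds
in Pseudo-Euclidean Spaces}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mokhov showed that an $N$-dimensional Frobenius manifold is locally a flat
torsionless submanifold of a $2N$-dimensional pseudo-Euclidean space, with the
operators of multiplication as Weingarten operators. We find all such
realizations, in all codimensions and signatures, of any semisimple Frobenius
manifold near a generic point. First we show that a curve whose squared
curvatures are rational in the arc length defines an isometric immersion of this
kind for every Frobenius manifold, on any simply connected domain that avoids
the poles. Mokhov's submanifold corresponds to the circle. Then we prove that if
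$N\geq2$ and the Stokes matrix is indecomposable, every full realization comes
from exactly one such curve. In general one curve is needed for each block of
the Stokes matrix. For indecomposable Stokes matrices we also list all
realizations in the least possible dimension $2N$. They form a family with two
or three parameters.
\end{abstract}

\section{Introduction. Frobenius manifolds and \\ their realizations}
\label{s1}

This paper describes all the ways in which the metric and the multiplication of
a semisimple Frobenius manifold can be induced by the first and second
fundamental forms of a torsionless submanifold of a pseudo-Euclidean space.
Mokhov \cite{M1,M2} found one way: every $N$-dimensional Frobenius manifold is
locally a {\it potential} submanifold of a $2N$-dimensional space, that is, one
whose second fundamental forms are the third derivatives of the potential. In
\cite{M3} he used $k$ copies of these forms to obtain local realizations in the
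dimensions $(k+1)N+p$. Uniqueness in these theorems holds after the second
fundamental forms and the Gram matrix of the normals have been prescribed. We
prescribe neither, and we do not restrict the codimension.

We use Dubrovin's definition of a Frobenius manifold \cite{D1} over
$\K=\mathbb{R}$ or $\CC$. It includes the flat unit $e$ and the Euler field $E$,
which Mokhov's construction does not need. Manifolds are assumed connected. Let
$t^1,\ldots,t^N$ be flat coordinates of the metric $\eta$ with $e=\pa_1$. We
write $\pa=\pa_1$ and denote the derivative along $e$ by a prime. Let
$C_a=(c^k_{ab})$ be the operator of multiplication by $\pa_a$, where
$c^k_{ab}=\eta^{kl}\pa_l\pa_a\pa_b\Phi$. Put $\cU=E\circ$ and
$\mu=1-d/2-\nabla E$, where $d$ is the charge. The matrix $\mu$ is constant, and
\begin{equation}\label{frob}
\begin{gathered}
C_1=1,\qquad [C_a,C_b]=0,\qquad \pa_aC_b=\pa_bC_a,\qquad C_a^*=C_a,\\
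\mu^*=-\mu,\qquad \pa_a\cU=C_a+[C_a,\mu].
\end{gathered}
\end{equation}
In particular, $C_a'=0$ and $\cU'=1$. An operator $A$ commuting with all $C_a$
is the multiplication by $Ae$. By $\EE^n$ we denote $\K^n$ with a nondegenerate
symmetric bilinear form of any signature.

\begin{Def}
Let $r:M\to\EE^n$ be an isometric immersion of a Frobenius manifold. It is a
{\rm realization} if it is torsionless (its normal bundle is flat) and at each
point every operator of multiplication is a Weingarten operator. It is
{\rm adapted} if every Weingarten operator is an operator of multiplication. A
map to $\EE^n$ is {\rm full} if at each point its partial derivatives of
positive orders span $\EE^n$.
\end{Def}

By the Ricci equations, an immersion is torsionless if and only if its
Weingarten operators commute. Hence adapted immersions are torsionless, and
realizations are adapted. A realization has $N$ independent Weingarten
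operators, so $n\geq2N$. An analytic map is full if and only if its image lies
in no hyperplane. The classification of analytic adapted immersions reduces at
once to the full case (Remark~\ref{nonfull}).

We prove the following. Each curve parametrized by arc length and having
rational squared curvatures gives a full adapted immersion of every simply
connected Frobenius manifold on which the eigenvalues of $\cU$ avoid the poles.
Except for the straight line, this immersion is a realization on a dense open
set (Theorem~\ref{exist}). Our main result is the converse. If $M$ is
semisimple, $N\geq2$, and the Stokes matrix is indecomposable, then there are no
other full adapted immersions in any dimension (Theorem~\ref{main}). For an
arbitrary Stokes matrix, germs of full adapted immersions correspond to
collections of curves, one for each block (Theorem~\ref{general}). Finally, in
the indecomposable case the realizations in dimension $2N$ are indexed by
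polynomials of degree at most one, or at most two if $\mu^2$ is scalar
(Theorem~\ref{least}). The potential submanifolds correspond to the constants.
For nowhere semisimple manifolds we have the existence theorem and an operator
description of all full adapted immersions (Theorem~\ref{bonnet}), but no
explicit classification.

Some related work should be mentioned. Ferapontov \cite{F} identified the
equations of torsionless submanifolds with the conditions defining nonlocal
Hamiltonian operators of hydrodynamic type. Flat Lagrangian immersions and their
Egorov nets were studied by Terng and Wang \cite{TW}. Gibbons, Lorenzoni and
Raimondo \cite{GLR} studied expansions of metrics in squares of differentials of
conserved densities and noted their meaning as embeddings. They constructed
such expansions, by contour integrals, for Benney reductions and for Frobenius
manifolds with a superpotential. Corollary~\ref{metrics} says when a
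{\it finite} expansion exists. The operator $\Lambda$ of Section~\ref{s3} is the
Fourier transform of Dubrovin's connection in the spectral parameter, and it is
familiar from the construction of the Virasoro operators (see \cite{G}). The
condition that $\mu^2$ be scalar is the tri-Hamiltonian condition of Romano
\cite{R}.

\section{Fundamental equations of adapted \\ submanifolds and a Bonnet theorem
\\ for pseudodifferential operators}
\label{s2}

In this section and the next, all objects may be smooth, real analytic or
holomorphic. The second fundamental form of an isometric immersion $r$ is
$\pa_a\pa_br$. Therefore $r$ is adapted if and only if
\begin{equation}\label{lin}
\pa_a\pa_br=c^k_{ab}\,\pa_kr'.
\end{equation}
The scalar solutions of (\ref{lin}) are the conserved densities of the principal
hierarchy of $M$. Let $X=(dr)^*:\EE^n\to TM$. We view $X$ as the matrix whose
rows are the vectors $X^a=\eta^{ab}\pa_br$. Call a map $r$ {\it admissible} if
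\begin{equation}\label{adm}
\pa_aX=C_aX',\qquad [C_a,XX^*]=0,\qquad 1\leq a\leq N.
\end{equation}
The first equation is (\ref{lin}), so adapted immersions are the admissible maps
with $XX^*=1$. For them $X'X^*=0$, and the Weingarten operator of a normal $\xi$
is, up to the choice of sign, the multiplication by $X'\xi$. Thus an adapted
immersion is a realization exactly where $X'$ has rank $N$.

We use formal pseudodifferential operators $P=\sum_{k\leq m}P_k\pa^k$, with
$\pa^*=-\pa$, $\res P=P_{-1}$ and $P_-=\sum_{k<0}P_k\pa^k$. The result of
applying a differential operator $A$ to $X$ is written $A(X)$, and $\pa_a(P)$
means that the coefficients of $P$ are differentiated. Let $\cZ$ be the set of
$N\times N$ operators with coefficients on $M$ that commute with all
$\pa_a-C_a\pa$, that is,
\begin{equation}\label{Z}
\pa_a(P)=[C_a\pa,P],\qquad 1\leq a\leq N.
\end{equation}
It is a ring, closed under adjoints and under inverses when they exist. The
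leading coefficient of an element of $\cZ$ commutes with all $C_a$.

To an admissible map we assign the operator
\begin{equation}\label{Pr}
P_r=X\pa^{-1}X^*=\sum_{k\geq0}(-1)^kX\,\pa^k(X^*)\,\pa^{-k-1}.
\end{equation}
It is skew-adjoint and invariant under motions. It belongs to $\cZ$, since
\[
[C_a\pa,P_r]=C_aX'\pa^{-1}X^*+X\pa^{-1}X'^*C_a+[C_a,XX^*]=\pa_a(P_r).
\]
For any differential operator $L$ we have
\begin{equation}\label{LP}
(LP_r)_-=L(X)\pa^{-1}X^*.
\end{equation}
We say that $P$ has {\it finite rank} if near each point there is a monic
$N\times N$ differential operator $L$ such that $LP$ is differential.

\begin{teo}\label{bonnet}
Let $M$ be simply connected. Then $r\mapsto P_r$ is a bijection from the full
admissible maps of $M$ to pseudo-Euclidean spaces, taken up to motions, onto the
skew-adjoint elements of $\cZ$ of negative order and finite rank. The map $r$ is
an adapted immersion if and only if $\res P_r=1$.
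\end{teo}

\begin{pf}
Let $P$ be such an element. Let $\cD$ be the sheaf of differential operators
$A=\sum w_k\pa^k$ whose coefficients are 1-forms, written as rows. Put
\[
\langle A,B\rangle=\res(APB^*),\qquad \nabla_aA=\pa_a(A)+AC_a\pa .
\]
The form is bilinear over functions, and it is symmetric since $P^*=-P$. The
connection $\nabla$ is flat by (\ref{frob}) and preserves the form by (\ref{Z}).
Let $\cV$ be the quotient of $\cD$ by the radical of the form.

Locally, choose a monic $L$ of order $m$ with $LP$ differential. Then $\cD L$
lies in the radical, and $\cD=\cD_{<m}\oplus\cD L$, where $\cD_{<m}$ is the
vector bundle of operators of order less than $m$. The projection of $\nabla$ to
$\cD_{<m}$ is a connection preserving the form, so the form has constant rank
there. Hence $\cV$ is a vector bundle with a nondegenerate metric and a flat
metric connection. Since $M$ is simply connected, $\cV=M\times\EE^n$.

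Let $X^a$ be the class of $dt^a$ in $\cV$. The expression
$\nabla_a(\eta_{bk}dt^k)=\eta_{bk}c^k_{al}\,dt^l\pa$ is symmetric in $a,b$. So
there is a map $r:M\to\EE^n$ with $\pa_br=\eta_{bk}X^k$. By the definition of
$\nabla$, we have $\pa_aX=C_aX'$, and the class of $dt^a\pa^k$ is $\pa^k(X^a)$.
Thus $r$ is full. The identities
$(X^a,\pa^k(X^b))=\langle dt^a,dt^b\pa^k\rangle$ say that $P=X\pa^{-1}X^*$. In
particular, $XX^*=\res P$ commutes with all $C_a$, and $r$ is admissible.

Conversely, let $r$ be full and admissible, and put $P=P_r$. Then
\[
\langle A,B\rangle=(A(X),B(X)),\qquad \pa_a(A(X))=(\nabla_aA)(X).
\]
By the second formula, all derivatives of $r$ have the form $A(X)$. So near any
point the rows of $X,\ldots,\pa^{m-1}(X)$ span $\EE^n$ for some $m$. Hence
$L(X)=0$ for a monic $L$ of order $m$, and $P$ has finite rank by (\ref{LP}).
Moreover, $A\mapsto A(X)$ induces an isomorphism $\cV\to M\times\EE^n$ of flat
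metric bundles. Therefore $P$ determines $r$ up to a motion.
\end{pf}

For a differential field $F$, let $F(\pa)\subset F((\pa^{-1}))$ be the skew field
of fractions of $F[\pa]$. Finitely many of its elements always have a common
left denominator. We shall check the finite rank condition as follows.

\begin{lem}\label{noeth}
Let $\cB$ be a Noetherian differential subring of a differential field $F$. If
the entries of a matrix $P$ lie in $\cB((\pa^{-1}))\cap F(\pa)$, then $LP$ is
differential for some monic $L\in\cB[\pa]$. In particular, if $\cB$ is a field,
then $\cB((\pa^{-1}))\cap F(\pa)=\cB(\pa)$.
\end{lem}

\begin{pf}
Put $v_k=(\pa^kP)_-$ for $k\geq0$. Dividing $\pa^k$ by a common left denominator
of the entries of $P$, we see that the $v_k$ span a finite-dimensional space
over $F$. An element of this space is determined by a fixed finite set of its
coefficients. So the $\cB$-module spanned by the $v_k$ embeds in some $\cB^l$
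and is finitely generated. Hence some $v_m$ is a $\cB$-linear combination of
$v_0,\ldots,v_{m-1}$.
\end{pf}

\begin{rem}\label{nonfull}
{\rm Let $r$ be an analytic adapted immersion that is not full. Split the span
of its derivatives into a nondegenerate subspace and the radical, and let
$\nu_j$ be a basis of the radical. Up to a translation,
$r=r_0+\sum h_j\nu_j$, where $r_0$ is a full adapted immersion in the
nondegenerate subspace and the $h_j$ are scalar solutions of (\ref{lin}).
Conversely, every such sum is adapted.}
\end{rem}

\section{Curves with rational curvatures and global \\ realizations of arbitrary
Frobenius manifolds}
\label{s3}

For $N=1$ an adapted immersion is a curve $\gamma(s)$ with
$(\gamma',\gamma')=1$, and (\ref{Pr}) becomes
\[
p_\gamma=\sum_{k\geq0}(-1)^k(\gamma',\gamma^{(k+1)})\,\pa^{-k-1}.
\]
We say that an analytic curve has {\it rational curvatures} if all these
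coefficients are rational functions of $s$. Equivalently, all
$(\gamma^{(k)},\gamma^{(l)})$ with $k,l\geq1$ are rational. For a Frenet curve
this means that the squared curvatures $k_j^2$ are rational. Indeed, the $k_j^2$
are rational expressions in Gram determinants. Conversely, if the $j$th Frenet
vector is multiplied by $k_1\cdots k_{j-1}$, the Frenet equations involve only
the $k_j^2$ and their logarithmic derivatives.

Let $\cW=\K(s)(\pa)$ be the skew field of fractions of the Weyl algebra, and put
\[
\cC=\{p\in\cW:\ p^*=-p,\ \ p=\pa^{-1}+\mbox{lower order terms}\}.
\]
The coefficients of any $p\in\cW$ have only finitely many complex poles in all,
which we call the {\it poles of $p$}. By Lemma~\ref{noeth} and
Theorem~\ref{bonnet}, $\cC$ is exactly the set of operators $p_\gamma$ of curves
with rational curvatures. On an interval or disc without poles, $p$ determines
the full parametrized curve up to motions. The straight line gives $\pa^{-1}$.
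A plane curve of curvature $k$ gives $(\pa+k\pa^{-1}k)^{-1}$, by (\ref{R}) below.

On an arbitrary Frobenius manifold consider the operator
\begin{equation}\label{Lambda}
\Lambda=\cU+\mu\,\pa^{-1}.
\end{equation}
By (\ref{frob}), $\Lambda\in\cZ$, $\Lambda^*=\Lambda$ and $[\pa,\Lambda]=1$.
Also $\pa\in\cZ$. For a polynomial $\chi$, the operator $\chi(\Lambda)$ is
invertible wherever $\chi(\cU)$ is. On that dense open set the formula
\[
\rho\Big(\sum f_k(s)\pa^k\Big)=\sum f_k(\Lambda)\pa^k
\]
defines a homomorphism $\rho:\K[s,1/\chi]((\pa^{-1}))\to\cZ$ that commutes with
adjoints. If $p$ has leading coefficient $f$, then $\rho(p)$ has leading
coefficient $f(\cU)$. Since $\cU'=1$, this matrix is invertible on a dense open
set. So $\rho$ preserves orders and is injective.

\begin{lem}\label{rank}
For $p\in\cW$, the operator $\rho(p)$ has finite rank on the set where no
eigenvalue of $\cU$ is a pole of $p$.
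\end{lem}

\begin{pf}
Let $\chi$ be a polynomial whose roots are the poles of $p$. Treat the entries of
$\cU$ and $\mu$ as independent variables, and give the Noetherian ring
$\cB=\K[\cU,\mu,1/\det\chi(\cU)]$ the derivation $\cU'=1$, $\mu'=0$. Let $F$ be
its field of fractions. The coefficients of $\rho(p)$ lie in $\cB$. Write
$p=a^{-1}b$ with $a,b\in\K[s][\pa]$. The matrices $\rho(a)$ and $\rho(b)$ have
entries in $F(\pa)$. The first is invertible over $F((\pa^{-1}))$, hence also
over the skew subfield $F(\pa)$. So $\rho(p)$ has entries in $F(\pa)$. Now apply
Lemma~\ref{noeth} and substitute the actual $\cU$ and $\mu$.
\end{pf}

Let $\cC(M)$ be the set of $p\in\cC$ such that no pole of $p$ is an eigenvalue
of $\cU$ at any point of $M$.

\begin{teo}\label{exist}
Let $M$ be any simply connected Frobenius manifold. For each $p\in\cC(M)$ there
is a full adapted immersion $r_p$ of the whole of $M$ with $P_{r_p}=\rho(p)$. It
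is unique up to motions, and different $p$ give noncongruent immersions. If
$p\neq\pa^{-1}$ and $f$ is the leading coefficient of $\pa p-1$, then $r_p$ is a
realization on the dense open set where $f(\cU)$ is invertible.
\end{teo}

\begin{pf}
The first assertions follow from Theorem~\ref{bonnet}, Lemma~\ref{rank} and the
injectivity of $\rho$. Further, $X'\pa^{-1}X^*=\rho(\pa p-1)$. So a row that
annihilates $X'$ at some point also annihilates $f(\cU)$ there.
\end{pf}

The circles, and more generally the operators with polynomial coefficients, lie
in $\cC(M)$ for every $M$. Simple connectivity cannot be dropped, however large
the codimension.

\begin{ex}
{\rm Let $M=\CC\times\CC^*$ be the quantum cohomology of $\CC P^1$, with
coordinates $t^1$ and $\zeta=\exp t^2$ and with
$\Phi=\frac12(t^1)^2t^2+\zeta$. We show that $M$ has no adapted immersion in any
$\EE^n$. Write a solution of (\ref{lin}) as $h=\sum_{m\in\mathbb{Z}}
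h_m(t^1)\zeta^m$. Then $h_{m-1}''=m^2h_m$. For $m\geq1$, the Cauchy estimates on
$|\zeta|=1/5$ and on a unit circle about $t^1$ give
\[
(k!)^2|h_{-m}(t^1)|\leq|h_{-m-k}^{(2k)}(t^1)|\leq {\rm const}\cdot(2k)!\,5^{-k}
\]
for all $k$. Hence $h_{-m}=0$. An adapted immersion would thus extend
holomorphically to $\zeta=0$, contradicting $(\pa_1r,\zeta\pa_\zeta r)=1$.}
\end{ex}

\section{Semisimple Frobenius manifolds, Stokes \\ matrices, and rationality of
operators \\ of finite rank}
\label{s4}

Let $M$ be holomorphic; a real analytic $M$ is complexified near the point in
question. A point $t^0$ is {\it tame} if the eigenvalues $u_1,\ldots,u_N$ of
$\cU$ are distinct there. On a semisimple Frobenius manifold the tame points
form a dense open set, and near them the $u_i$ are canonical coordinates, with
$e=\sum\pa/\pa u_i$. Put $U=\diag(u_i)$ and $u_i^0=u_i(t^0)$, and let
$\varepsilon_i$ be the diagonal matrix units. We use two known facts.

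\smallskip
{\bf Formal solution} (\cite[Lecture 4]{D2}, \cite{G}). {\it Near a tame point
the system
\begin{equation}\label{dub}
\pa_aY=zC_aY,\qquad \pa_zY=(\cU+\mu/z)Y
\end{equation}
has a formal solution $Y=T(z)\exp(zU)$, where $T=\sum_{k\geq0}T_k(t)z^{-k}$ and
$T^*(-z)T(z)=1$. The columns of $T_0$ are the normalized idempotents.}

\smallskip
{\bf Stokes matrix} (\cite[Lecture 4]{D2}, \cite[Chapter 7]{PS}). {\it There are
solutions $Y_\pm$ on two opposite sectors of opening slightly greater than $\pi$
such that $Y_\pm\exp(-zU)$ are Borel sums of $T$. On the two components of the
overlap, $Y_+=Y_-S$ and $Y_+=Y_-S^{\top}$ respectively. The matrix $S$ has unit
diagonal and is locally independent of $t$. Borel summation respects sums and
products and does not change convergent series.}

\smallskip
The {\it Stokes graph} has the vertices $1,\ldots,N$, and $i\neq j$ are joined
if $S_{ij}\neq0$ or $S_{ji}\neq0$. Its connected components are called
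{\it blocks}, and $S$ is {\it indecomposable} if there is only one block. This
is the case, for example, for the orbit spaces of irreducible Coxeter groups
\cite[Lecture 5]{D2} and for the quantum cohomology of projective spaces
\cite{Gu}.

By (\ref{dub}), the $T_k$ do not depend on $t^1$, and the operator $T=T(\pa)$
satisfies
\[
T^*=T^{-1},\qquad T^{-1}\Lambda T=U .
\]
It also conjugates the operators $\pa_a-C_a\pa$, written in canonical
coordinates, to $\pa/\pa u_k-\varepsilon_k\pa$. So for
$\tilde P=T^{-1}PT$ the equations (\ref{Z}) read
\[
\frac{\pa\tilde P_{ij}}{\pa u_k}
=\delta_{ik}\,\pa\cdot\tilde P_{ij}-\delta_{jk}\,\tilde P_{ij}\cdot\pa .
\]
For $k=i\neq j$, comparison of orders gives $\tilde P_{ij}=0$. The remaining
equations say that $\tilde P_{ii}$ depends only on $u_i$. Thus near $t^0$ the
ring $\cZ$ consists of the operators
\begin{equation}\label{diag}
P=T\diag\big(p_1(u_1,\pa),\ldots,p_N(u_N,\pa)\big)T^{-1},
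\end{equation}
where the $p_i$ are arbitrary scalar operators. The operator $\rho(p)$
corresponds to $p_1=\cdots=p_N=p$. We must decide when (\ref{diag}) has finite
rank.

Put $\Pi_i=T\varepsilon_iT^{-1}$ and $\Pi_I=\sum_{i\in I}\Pi_i$, and let
$\tau_i$ be the $i$th column of $T$. The $\Pi_i(\pa)$ commute with every element
of $\cZ$.

\begin{lem}\label{stokes}
{\rm (a)} If $I$ is a block, then $\Pi_I$ is a polynomial in $z^{-1}$. If $\{i\}$
is a block, then so is $\tau_i$. The degrees are bounded independently of $t$.

{\rm (b)} At a fixed point $t$, a rational matrix $A(z)$ commuting with all
$\Pi_i$ equals $\sum_Ia_I(z)\Pi_I$, where the sum is over the blocks and the
$a_I$ are rational.

{\rm (c)} At a fixed point $t$, let $w(z)$ be a rational row such that all
$w\Pi_i$ are rational. Then $w\Pi_I=0$ for every block with $|I|\geq2$.
\end{lem}

\begin{pf}
The Borel sums of $\Pi_i$ are $Y_\pm\varepsilon_iY_\pm^{-1}$.

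(a) The matrix $\sum_{i\in I}\varepsilon_i$ commutes with $S$ and $S^\top$. So
the two sums of $\Pi_I$ form a single-valued function on $\CC^*$. It is bounded
at infinity and has moderate growth at the Fuchsian point $z=0$, so it is a
polynomial in $z^{-1}$. The same argument applies to $\tau_i$. If the degree is
$k$, then (\ref{dub}) shows that $-k$ is an eigenvalue of $\ad\mu$ in the first
case and of $\mu$ in the second.

(b) The matrices $a_\pm=Y_\pm^{-1}AY_\pm$ are diagonal, and $Sa_+=a_-S$ on one
component of the overlap. The diagonal entries of this identity give $a_+=a_-$.
The other entries show that the entries of $a_+$ are equal within each block.
Finally, $a_I=\tr(A\Pi_I)/|I|$ is rational by (a).

(c) Suppose that $v=w\Pi_i\neq0$. Since $v$ is rational and $v\Pi_j=0$ for
$j\neq i$, both rows $vY_\pm$ are nonzero multiples of the $i$th coordinate row.
So the $i$th rows of $S$ and $S^\top$ vanish off the diagonal, and $\{i\}$ is a
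block.
\end{pf}

For the rest of this section we work on the line $t^0+xe$. There $\pa=d/dx$ and
$u_i=u_i^0+x$, and the operators $T$ and $\Pi_i$ have constant coefficients. For
$f=\sum_{k\geq0}f_kz^{-k}$ put $\hat f(x)=\sum_{k\geq0}f_{k+1}x^k/k!$. The
equation $\pa_z\Pi_i=[\cU(t^0)+\mu/z,\Pi_i]$ gives
\begin{equation}\label{fuchs}
\big(x+\ad\cU(t^0)\big)\,\frac{d\hat\Pi_i}{dx}=-(1+\ad\mu)\,\hat\Pi_i .
\end{equation}
Since $\ad\cU(t^0)$ is diagonalizable, this is a Fuchsian system, singular only
at $\infty$ and at the points of $\Sigma=\{u_j^0-u_k^0\}$. In particular, the
series $\hat\Pi_i$ converge.

Let $\cF\subset\CC((x))$ be the differential field generated over $\CC(x)$ by
the entries of all $\hat\Pi_i$. Its elements are meromorphic in a disc about $0$
and continue meromorphically along all paths in $\CC\setminus\Sigma$. By
Schlesinger's theorem, the monodromy group of a Fuchsian system is Zariski dense
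in its differential Galois group \cite[Chapter 5]{PS}. Hence {\it an element of
$\cF$ with trivial monodromy is rational}.

\begin{lem}\label{key}
Let $Q$ be an $N\times N$ matrix whose entries are finite sums of operators
$c\,\pa^{-1}d$ with $c,d\in\CC[[x]]$. Suppose that $Q$ commutes with all
$\Pi_i(\pa)$, and let $I$ be a block with $|I|\geq2$. Then the entries of
$Q\Pi_I$ lie in $\cF(\pa)$.
\end{lem}

\begin{pf}
Put $\cK=\CC((x))(\pa)$. Among the entries of the $\Pi_i$, with their constant
terms removed, choose $f_1,\ldots,f_m$ so that $1,f_1,\ldots,f_m$ is a basis of
the $\CC(z)$-span of $1$ and all these entries. The operators
$1,f_1(\pa),\ldots,f_m(\pa)$ are left linearly independent over $\cK$. To see
this, clear left denominators in a relation and take the coefficient of each
power of $x$ in its symbol; this gives relations over $\CC[z]$.

Write $\Pi_i=\Pi_i^0+\sum_{l=1}^m\Pi_i^lf_l$ with rational matrices
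$\Pi_i^l(z)$. A fixed entry of the identity $\Pi_iQ=Q\Pi_i$ has the form
\begin{equation}\label{rel}
J:=\sum_jg_j(\pa)\,c_j\,\pa^{-1}d_j=A_0+\sum_{l=1}^mA_l\,f_l(\pa).
\end{equation}
Here the first sum is finite, $c_j,d_j\in\CC[[x]]$, and the $g_j$ are entries of
$\Pi_i$ without constant terms. All $A_l$ lie in $\cK$, and for $l\geq1$ the
operator $A_l$ is the corresponding entry of $Q\Pi_i^l$. We claim that
$A_l\in\cF(\pa)$ for $l\geq1$.

Define the kernel of an operator with negative part $\sum q_k(x)\pa^{-k-1}$ to be
the formal series $\sum q_k(x)(x-y)^k/k!$. It vanishes exactly when the operator
is differential. Left multiplication by a differential operator acts on the
kernel in the variable $x$. The kernel of $c\,\pa^{-1}d$ is $c(x)d(y)$, and that
of $f_l(\pa)$ is $\hat f_l(x-y)$. The kernel of $J$ is
\[
\sum_jd_j(y)\int_y^x\hat g_j(x-\sigma)c_j(\sigma)\,d\sigma
=H(x,y)+\sum_jh_j(x)d_j(y),
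\]
where $h_j=\int_0^x\hat g_j(x-\sigma)c_j(\sigma)\,d\sigma$ and
\[
H(x,y)=-\sum_jd_j(y)\int_0^y\hat g_j(x-\sigma)c_j(\sigma)\,d\sigma .
\]
The point of this splitting is that $H$, like $\hat f_l(x-y)$ and $d_j(y)$, lies
in $\cF[[y]]$, whatever the series $c_j$ and $d_j$ are.

Consider the following equation in $\CC[[x,y]][x^{-1}]$:
\begin{equation}\label{sys}
L(H)=\sum_{l=1}^mL_l\big(\hat f_l(x-y)\big)+\sum_j\alpha_j(x)d_j(y).
\end{equation}
The unknowns are differential operators $L,L_l$ in $x$ and functions $\alpha_j$,
all over $\CC((x))$. By (\ref{rel}), a common left denominator $L$ of
$A_0,\ldots,A_m$ gives a solution with $L\neq0$. Bound the orders of the unknown
operators by those in this solution, and expand (\ref{sys}) in powers of $y$. We
obtain a homogeneous linear algebraic system in finitely many unknowns with
coefficients in $\cF$. So it has a solution over $\cF$ with $L\neq0$. For this
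solution, (\ref{sys}) implies $LJ-\sum L_lf_l(\pa)\in\cK$. By (\ref{rel}) and
linear independence, $LA_l=L_l$ for $l\geq1$. This proves the claim.

Thus $Qv$ has entries in $\cF(\pa)$ for every $v$ in the $\CC(z)$-span of the
columns of all $\Pi_i^l$ with $l\geq1$. If a rational row $w$ annihilates this
span, then all $w\Pi_i=w\Pi_i^0$ are rational, and $w\Pi_I=0$ by
Lemma~\ref{stokes}(c). The columns of $\Pi_I$ are rational, so they belong to
the span.
\end{pf}

\begin{prop}\label{rat}
Under the assumptions of Lemma~{\rm\ref{key}} there is $p\in\CC(s)(\pa)$ such
that $Q\Pi_I=\rho(p)\Pi_I$.
\end{prop}

\begin{pf}
Put $Q_I=Q\Pi_I$. We first show that its coefficients are rational, by applying
Lemma~\ref{key} at a second point. We know that $Q_I=L^{-1}B$, where $L$ is a
monic scalar differential operator and $B$ is a matrix differential operator,
both over $\cF$. Choose a small number $y$ such that $L$ and $B$ are holomorphic
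at $y$ and $\Sigma\cap(\Sigma+y)=\emptyset$. By variation of constants, near $y$
the operator $L^{-1}$ is a finite sum of operators $c\,\pa^{-1}d$ with
holomorphic $c,d$. Since $Q_I$ has negative order, its entries have the same
form.

The operators $\Pi_i$ are invariant under translations. So Lemma~\ref{key},
applied to $Q_I$ in the variable $x-y$, shows that the germ at $y$ of each
coefficient $\psi$ of $Q_I$ lies in $\{f(x-y):f\in\cF\}$. Thus $\psi$ continues
along all paths in $\CC\setminus(\Sigma+y)$. The group
$\pi_1(\CC\setminus\Sigma)$ is generated by simple loops that avoid $\Sigma+y$
and are contractible in $\CC\setminus(\Sigma+y)$. Hence $\psi\in\cF$ has trivial
monodromy and is rational. By Lemma~\ref{noeth}, the entries of $Q_I$ lie in
$\CC(x)(\pa)$.

Now we exchange the roles of $x$ and $z=\pa$. Let $K=\CC((z^{-1}))$. The subring
$K[x]$ of $\CC(x)((\pa^{-1}))$ is the ring of differential operators over $K$,
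with $x$ acting as $-d/dz$. Its skew field of fractions $K(x)$ contains the
entries of $T^{\pm1}$ and the skew field $\CC(x)(\pa)=\CC(z)(x)$. We embed
$K(x)$ in $K((x^{-1}))$. There $\Lambda=x+\cU(t^0)+\mu z^{-1}$ is monic of order
one in $x$, so
\[
Q_I=\sum_{k\leq k_0}Q_k(z)\Lambda^k
\]
with rational matrices $Q_k$. Such an expansion is unique even if coefficients
in $K$ are allowed. The $\Pi_i$ commute with $\Lambda$ and $Q_I$, hence with all
$Q_k$. Likewise $\Pi_IQ_k=Q_k$. By Lemma~\ref{stokes}(b), $Q_k=a_k(z)\Pi_I$ with
rational $a_k$.

Put $p(x,z)=\sum a_k(z)x^k\in\CC(z)((x^{-1}))$. Since $T^{-1}\Lambda T=U$, the
matrix $T^{-1}Q_IT$ is diagonal, with the entries $p(x+u_i^0,z)$ for $i\in I$
and $0$ for $i\notin I$. These entries lie in $K(x)$, so $p\in K(x)$. By
Lemma~\ref{noeth}, $p\in\CC(z)(x)=\CC(x)(\pa)$. Comparing with (\ref{diag}), we
get $Q_I=\rho(p)\Pi_I$.
\end{pf}

\section{Classification of realizations in \\ pseudo-Euclidean spaces of all
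dimensions}
\label{s5}

\begin{teo}\label{general}
Let $t^0$ be a tame point of a holomorphic Frobenius manifold. Germs at $t^0$ of
full adapted immersions in spaces of arbitrary dimension, taken up to motions,
correspond bijectively to collections $(p_I)$ indexed by the blocks of the
Stokes matrix, where

{\rm (i)} if $|I|\geq2$, then $p_I\in\cC$ is the operator of a curve with
rational curvatures, with no pole at $u_i^0$ for $i\in I$;

{\rm (ii)} if $I=\{i\}$, then $p_I$ is the operator of an arbitrary germ at
$s=u_i^0$ of a full holomorphic curve parametrized by arc length.

The operator $P_r$ of the immersion is {\rm(\ref{diag})} with $p_i=p_I$ for
$i\in I$.
\end{teo}

\begin{pf}
Let $r$ be a full adapted germ, and write $P_r$ in the form (\ref{diag}). The
$p_i$ are skew-adjoint, have holomorphic coefficients, and begin with
$\pa^{-1}$. Proposition~\ref{rat}, applied to the restriction of
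$X\pa^{-1}X^*$ to the line $t^0+xe$, gives (i). If $\{i\}$ is a block, then by
Lemma~\ref{stokes}(a) the restriction of $p_i=\tau_i^*P_r\tau_i$ to this line is
a fraction of differential operators with meromorphic coefficients. It has
finite rank by Lemma~\ref{noeth} with $\cB=\CC\{x\}$. Theorem~\ref{bonnet} for
$N=1$ gives (ii).

Conversely, given $(p_I)$, formula (\ref{diag}) defines a skew-adjoint
$P\in\cZ$ that has holomorphic coefficients and begins with $\pa^{-1}$. We have
\[
P=\sum_{|I|\geq2}\rho(p_I)\Pi_I+\sum_{I=\{i\}}\tau_i\,p_i\,\tau_i^* .
\]
By Lemmas~\ref{rank} and \ref{stokes}(a), the entries of $P$ lie in $F(\pa)$,
where $F$ is the field of meromorphic germs at $t^0$. (For $\rho(p_I)$ this is
shown in the proof of Lemma~\ref{rank}.) The ring of holomorphic germs is
Noetherian, so $P$ has finite rank by Lemma~\ref{noeth}. Theorem~\ref{bonnet}
completes the proof.
\end{pf}

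\begin{teo}\label{main}
Let $M$ be a simply connected real or complex analytic Frobenius manifold of
dimension $N\geq2$. Suppose that its Stokes matrix at some tame point $t^0$ is
indecomposable. Then $p\mapsto r_p$ is a bijection from $\cC(M)$ onto the set of
all full analytic adapted immersions of $M$ in pseudo-Euclidean spaces of all
dimensions and signatures, taken up to motions. In particular, every full
analytic realization of $M$ comes from a unique $p\in\cC$.
\end{teo}

\begin{pf}
In view of Theorems~\ref{bonnet} and \ref{exist}, we must show that
$P_r=\rho(p)$ with $p\in\cC(M)$ for every such immersion $r$. By
Theorem~\ref{general}, $P_r=\rho(p)$ near $t^0$ with $p\in\CC(s)(\pa)$. In the
real case $p$ is real, since $\rho$ is injective and commutes with complex
conjugation. So $p\in\cC$. After clearing denominators, analyticity shows that
$P_r=\rho(p)$ wherever the right-hand side is defined.

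Let $p=\sum f_k\pa^{-k}$. Suppose that some $f_k$ has a pole at an eigenvalue
$\lambda$ of some $\cU(t)$, and take the least such $k$. Then $f_k(\cU)$ is a
coefficient of $P_r-\rho(\sum_{j<k}f_j\pa^{-j})$, so it is bounded near $t$. But
at $t+xe$ it has the eigenvalue $f_k(\lambda+x)$, which is unbounded as
$x\to0$. Hence $p\in\cC(M)$.
\end{pf}

Lemma~\ref{key} was proved for formal series, so near $t^0$ the analyticity of
$r$ is not needed.

\begin{prop}\label{smooth}
Let $M$ be real and as in Theorem~{\rm\ref{main}}. Then every full adapted
immersion of class $C^\infty$ is congruent near $t^0$ to some $r_p$. In
particular, it is analytic there.
\end{prop}

\begin{pf}
The derivation of (\ref{diag}) remains valid. The coefficients of $p_i$ are now
smooth complex functions annihilated by $\pa/\pa u_k$ for $k\neq i$. For each
$t$ near $t^0$, apply Proposition~\ref{rat} to the Taylor series of $P_r$ on the
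line $t+xe$. We obtain $p^t\in\CC(s)(\pa)$ such that, for all $i$, the operators
$p_i$ and $p^t(u_i,\pa)$ have the same Taylor series on this line.

If all $u_i$ are real, then $p^t$ is determined by $u_1(t)$ alone and also by
$u_2(t)$ alone, so it does not depend on $t$. If some $u_i$ is not real, then
$\bar u_i$ is another canonical coordinate. The coefficients of $p_i$ are then
holomorphic functions of $u_i$, and again $p^t$ does not depend on $t$. Thus
$P_r=\rho(p)$ near $t^0$, and Theorem~\ref{bonnet} applies.
\end{pf}

The method also applies to the other metrics attached to the principal
hierarchy (see \cite{F,GLR}).

\begin{cor}\label{metrics}
Let $M$ be complex and as in Theorem~{\rm\ref{main}}, and write
$\eta=\sum\eta_{ii}du_i^2$ near $t^0$. The form
$\sum f_i(u_i)\eta_{ii}du_i^2$, with holomorphic germs $f_i$, is a finite sum
$\sum(dh_\alpha)^2$ with solutions $h_\alpha$ of {\rm(\ref{lin})} near $t^0$ if
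and only if $f_1,\ldots,f_N$ are germs of one rational function $f$.
\end{cor}

\begin{pf}
Such a sum is the same as an admissible map with $\res p_i=f_i$ in (\ref{diag}).
Necessity follows from Proposition~\ref{rat}. For sufficiency, apply
Lemma~\ref{rank} and Theorem~\ref{bonnet} to $\rho(p)$ with
$p=\frac12(f\pa^{-1}+\pa^{-1}f)$.
\end{pf}

\begin{ex}
{\rm On a nowhere semisimple manifold there can be other immersions than the
$r_p$. Let $\Phi=\frac12(t^1)^2t^2$ and $E=t^1\pa_1+t^2\pa_2$. Take isotropic
vectors $\nu_1,\nu_2$ with $(\nu_1,\nu_2)=1$, and any curve $\gamma$ orthogonal
to them with $(\gamma',\gamma')=1$ and $(\gamma'',\gamma'')\neq0$. Then
$r=t^1\nu_1+(t^2-t^1/2)\nu_2+\gamma(t^1)$ is adapted. The leading coefficient of
$\pa P_r-1$ is $-(\gamma'',\gamma'')C_2$. It is nilpotent and nonzero, so it is
not of the form $f(\cU)$.}
\end{ex}

\section{Realizations of the least dimension and \\ potential submanifolds}
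\label{s6}

Let $r$ be a realization in $\EE^{2N}$. The rows of $X$ and of $X'$ are bases of
the tangent and normal spaces. So $r$ is full, the matrix $G=X'X'^*$ is
invertible, and $X''=-GX+BX'$ for some matrix $B$. For every adapted immersion
\begin{equation}\label{G}
P_r=\pa^{-1}-X'X'^*\,\pa^{-3}+\cdots .
\end{equation}
By (\ref{LP}), the operator $(\pa^2-B\pa+G)P_r$ is differential, and by
(\ref{G}) it equals $\pa-B$. Thus
\begin{equation}\label{R}
P_r=(R\pa+1)^{-1}R=(\pa+R^{-1})^{-1},\qquad R=G^{-1}(\pa-B).
\end{equation}
Here $R$ is a skew-adjoint {\it differential} operator of order one in $\cZ$.

Such operators are easy to exhibit. We have
\[
\rho(s\pa+\tfrac12)=\cU\pa+\mu+\tfrac12,\qquad
\rho(s\pa s)=\cU\pa\,\cU+\cU\mu+\mu\,\cU+\mu^2\pa^{-1}.
\]
Call a polynomial $\varphi=\varphi_2s^2+\varphi_1s+\varphi_0$ over $\K$
{\it allowed} if $\varphi(\cU)$ is invertible on $M$ and either $\varphi_2=0$ or
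$\mu^2$ is a scalar $\kappa$. For such $\varphi$ put
\[
q_\varphi=\varphi_2(s\pa s-\kappa\pa^{-1})+\varphi_1(s\pa+\tfrac12)+\varphi_0\pa .
\]
Then $R_\varphi=\rho(q_\varphi)$ is the differential operator
\[
R_\varphi=\varphi_2(\cU\pa\,\cU+\cU\mu+\mu\,\cU)
+\varphi_1(\cU\pa+\mu+\tfrac12)+\varphi_0\pa .
\]

\begin{teo}\label{least}
{\rm (a)} Let $M$ be any simply connected Frobenius manifold, and let $\varphi$
be allowed. Then $p=(\pa+q_\varphi^{-1})^{-1}$ lies in $\cC(M)$, and $r_p$ is a
realization of the whole of $M$ in a space of the least possible dimension $2N$.
It satisfies
\[
\pa_aX=C_aX',\qquad R_\varphi(X')+X=0,\qquad X'X'^*=\varphi(\cU)^{-1}.
\]

{\rm (b)} If $M$ is as in Theorem~{\rm\ref{main}}, then every analytic
realization of $M$ in dimension $2N$ is congruent to exactly one of these.
\end{teo}

\begin{pf}
(a) The coefficients of $p=\pa^{-1}-\varphi^{-1}\pa^{-3}+\cdots$ lie in
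$\K[s,1/\varphi]$, so $p\in\cC(M)$. By (\ref{G}), $X'X'^*=\varphi(\cU)^{-1}$.
Hence $X'$ has rank $N$ everywhere. Put $L=R_\varphi\pa+1$. Then
$L\rho(p)=R_\varphi$ is differential, so (\ref{LP}) and fullness give $L(X)=0$.
The operator $L$ has order two and an invertible leading coefficient. Therefore
the rows of $X$ and $X'$ span $\EE^n$, and $n=2N$.

(b) By Theorem~\ref{main} and (\ref{R}), we have $R=\rho(q)$ for a skew-adjoint
$q\in\cW$ of order one. Let $\mathfrak{g}$ be the set of rational functions
$\varphi$ for which there is a skew-adjoint
\[
q=\varphi\pa+\tfrac12\varphi'+\psi\pa^{-1}+\cdots\in\cW
\]
with $\rho(q)$ differential. Since $\rho$ preserves orders, $\varphi$ determines
$q$. Taking commutators, we see that $\mathfrak{g}$ is a Lie algebra of vector
fields $\varphi\,d/ds$. It contains $1$ and $s$. It suffices to show that
$\mathfrak{g}$ consists of polynomials of degree at most two, and that
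$s^2\in\mathfrak{g}$ only if $\mu^2$ is scalar.

On the line $t^0+xe$, in the constant frame $T_0$, we have
$\Lambda=U+V\pa^{-1}$, where $V=T_0^{-1}\mu T_0$ is constant and skew-symmetric.
Also $V\neq0$, since otherwise $S=1$. With $g=(\lambda-U)^{-1}$ we have $g'=g^2$
and
\[
(\lambda-\Lambda)^{-1}=g+gVg\,\pa^{-1}+(gVgVg-gVg^2)\,\pa^{-2}+\cdots .
\]
So for $\varphi=(\lambda-s)^{-1}$,
\[
\res\rho(\varphi\pa+\tfrac12\varphi')=gVgVg+\tfrac12(g^2Vg-gVg^2).
\]
In terms of divided differences, the entry $(i,j)$ of this matrix, for
$i\neq j$, is
\begin{equation}\label{dd}
\sum_{k\neq i,j}V_{ik}V_{kj}\,\varphi[u_i,u_k,u_j]
+\tfrac12V_{ij}\big(\varphi[u_i,u_i,u_j]-\varphi[u_i,u_j,u_j]\big).
\end{equation}
By linearity, differentiation in $\lambda$ and expansion at $\lambda=\infty$,
this formula holds for all rational $\varphi$. The lower order terms of $q$ add
only the diagonal matrix $\psi(U)$ to the residue. So (\ref{dd}) vanishes for
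$\varphi\in\mathfrak{g}$. Choosing $i,j$ with $V_{ij}\neq0$, we obtain
\begin{equation}\label{dde}
\sum_k\alpha_k\varphi(x+u_k^0)
+\beta\big(\varphi'(x+u_i^0)+\varphi'(x+u_j^0)\big)=0,
\end{equation}
with constants $\alpha_k$ and $\beta=V_{ij}/(2u_i^0-2u_j^0)\neq0$.

Suppose that $\varphi$ has a finite pole. Take a generic real linear function
$\ell$ on $\CC$ and the pole $\lambda$ with the greatest $\ell(\lambda)$. Among
the indices that actually occur in (\ref{dde}), take $k$ with the least
$\ell(u_k^0)$. At $x=\lambda-u_k^0$ the terms with the index $k$ have a pole and
all other terms are regular, which is impossible. So $\varphi$ is a polynomial.

On polynomials, the left-hand side of (\ref{dde}) is $h(d/dx)\varphi$, where $h$
is a nonzero exponential polynomial. Hence the degrees in $\mathfrak{g}$ are
bounded. Let $m$ be the greatest one. Brackets with $1$ show that $\mathfrak{g}$
contains all polynomials of degree at most $m$. If $m\geq3$, it also contains
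$[s^2,s^m]=(m-2)s^{m+1}$, a contradiction. So $m\leq2$.

Finally, for $\varphi=s^2$ the condition $\res\rho(q)=0$ reads $V^2+\psi(U)=0$.
Since $V$ is constant on the line, $\psi$ is constant and $\mu^2$ is scalar.
\end{pf}

For $\varphi=1/c$ the curve is a circle (or its pseudo-Euclidean analogue) and
$X''=-cX$. The normals $n_k=c^{-1}\pa_kr'$ are parallel, and
$(\pa_a\pa_br,n_k)=\pa_a\pa_b\pa_k\Phi$. This is Mokhov's potential submanifold.
For $\varphi=s$ the curve is an involute of a circle. In this case the
identification $\xi\mapsto X'\xi$ takes the metric of the normal bundle to
$\eta(E\circ\cdot\,,\cdot)$, the intersection form with lowered indices. So this
submanifold also determines the Euler field.

If the flow of $e$ on a complex manifold $M$ is complete, then the eigenvalues
of $\cU$ take all complex values, and only the nonzero constants are allowed.
We thus obtain a uniqueness theorem in which potentiality is a conclusion.

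\begin{cor}
Let $M$ be complex and as in Theorem~{\rm\ref{main}}, and let the flow of $e$ be
complete. For example, $M$ may be the orbit space of an irreducible finite
Coxeter group of rank at least two. Then the realizations of the whole of $M$ in
dimension $2N$ are exactly the potential ones.
\end{cor}

\end{document}
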